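\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{\bf Short proofs of three theorems on intrinsic volumes and the $L_p$-Christoffel-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Patsalos and Saroglou proved that the even $L_p$-Christoffel-Minkowski problem of order $j$ has a unique solution when $p\in[0,1)$, $(p,j)\neq(0,1)$ and the data are H\"older close to $1$. We give a short proof of this theorem. One scale-invariant integral estimate replaces their a priori bounds and compactness argument, and no $L_p$-Brunn-Minkowski inequality is needed. The proof extends to $1-j<p<0$. We also give short proofs of their other two main theorems: the $L_p$-Brunn-Minkowski inequality for intrinsic volumes fails for symmetric bodies when $p<1$, but holds near the ball.
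\end{abstract}

\section{Introduction}
Fix $n\geq 3$. We write $B_2^n$ for the Euclidean unit ball of $\R^n$ and $\Sn$ for its boundary. A \emph{convex body} $K$ is a compact convex set with interior points. It is \emph{symmetric} if $K=-K$. Its support function is $h_K(x)=\max_{y\in K}\langle x,y\rangle$ and its $j$-th intrinsic volume is $V_j(K)$. Given $p\in\R$, $\lambda\in[0,1]$ and $a,b>0$, put
$$M_\lambda(a,b):=\big((1-\lambda)a^p+\lambda b^p\big)^{1/p},$$
read as $a^{1-\lambda}b^\lambda$ when $p=0$. The $L_p$ combination of symmetric convex bodies $K$ and $L$ is
$$(1-\lambda)\cdot K+_p\lambda\cdot L:=\{y:\langle x,y\rangle\leq M_\lambda(h_K(x),h_L(x))\text{ for all }x\in\Sn\}.$$
For $p\geq1$, the classical Brunn-Minkowski theory gives
\begin{equation}\label{eq-BM}
V_j((1-\lambda)\cdot K+_p\lambda\cdot L)^{1/j}\geq M_\lambda\big(V_j(K)^{1/j},V_j(L)^{1/j}\big).
\end{equation}
The case $j=n$, $p=0$ is the log-Brunn-Minkowski conjecture \cite{BLYZ}, of which a proof has recently been announced \cite{OAI}. The study of $j<n$, $p<1$ is due to Bianchini, Colesanti, Pagnini and Roncoroni.

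\begin{oldtheorem}\cite{BCPR}
Let $2\leq j\leq n-1$. For $p\in[0,1)$, inequality \eqref{eq-BM} holds if $K=B_2^n$ and $L$ is symmetric and sufficiently $C^2$-close to $B_2^n$. For small $p\geq0$, it fails for some symmetric $K,L$.
\end{oldtheorem}

Patsalos and Saroglou \cite{PS} strengthened both assertions. The purpose of this note is to simplify the proofs of their three main theorems. The first two are as follows.

\begin{theorem}[{\cite[Theorem 1.1]{PS}}]\label{thm-counter}
Let $2\leq j\leq n-1$, $p\in[0,1)$ and $\lambda\in(0,1)$. Some symmetric convex bodies $K,L$ in $\R^n$ satisfy
$$V_j((1-\lambda)\cdot K+_p\lambda\cdot L)<V_j(K)^{1-\lambda}V_j(L)^\lambda.$$
In particular, they violate \eqref{eq-BM}.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{PS}}]\label{thm-local}
Let $2\leq j\leq n-1$ and $\frac{2n-j-nj}{n-1}<p<1$. There is $\delta=\delta(n,p)>0$ with the following property. If $K,L$ are symmetric convex bodies with $C^2$ support functions and $\|h_K-1\|_{C^2},\|h_L-1\|_{C^2}<\delta$, then \eqref{eq-BM} holds for every $\lambda\in(0,1)$, with equality exactly when $K$ and $L$ are dilates.
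\end{theorem}

In \cite{PS}, Theorem \ref{thm-counter} is proved by induction on the dimension, using long cylinders and a formula for $L_p$ combinations of Cartesian products. We keep the idea of elongation, but simply write down two boxes. Similar pairs of rectangles are used in \cite{LWZ} for dual quermassintegrals.

The proof of Theorem \ref{thm-local} in \cite{PS} follows Kolesnikov and Milman \cite{KM} and studies the spectra of a family of elliptic operators. We only need the Poincar\'e inequality on the round sphere, applied at the minimum of a function of one variable. This treats all $p$ and the equality case together. The use of that inequality in the second variation at the ball goes back to \cite{CLM,BCPR}. Ding, Gao and Li \cite{DGL} also compare with the ball, and obtain stability estimates for centered $C^3$ bodies by way of $L_p$-Minkowski inequalities.

The third theorem is the deepest, and is our main concern. Let $s_j(h_K)$ be the normalized $j$-th elementary symmetric function of the principal radii of curvature of $K$. The \emph{$L_p$-Christoffel-Minkowski problem} is the equation
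\begin{equation}\label{eq-CM}
h^{1-p}s_j(h)=g\qquad\text{on }\Sn.
\end{equation}
A \emph{classical solution} is a solution $h\in C^2(\Sn)$ that is the support function of a convex body. For constant data, Chen and, by another method, Ivaki and Milman proved the following.

\begin{oldtheorem}\cite{Che,IM}
If $1\leq j\leq n-2$, $1-j<p<1$ and $g\equiv1$, then the only even, smooth, strictly convex solution of \eqref{eq-CM} is $h\equiv1$.
\end{oldtheorem}

Uniqueness survives small perturbations of the data.

\begin{theorem}[{\cite[Theorem 1.4]{PS}}]\label{thm-unique}
Fix $\alpha\in(0,1)$. Let $1\leq j\leq n-2$ and $p\in[0,1)$, with $(p,j)\neq(0,1)$. There is $\delta>0$, depending only on $n$, $p$ and the fixed exponent $\alpha$, such that \eqref{eq-CM} has exactly one even classical solution whenever $g$ is even and $\|g-1\|_{C^\alpha}<\delta$.
\end{theorem}

The proof in \cite{PS} first bounds all solutions from above, using John ellipsoids, asymptotics of singular integrals and the Aleksandrov-Fenchel inequality. It then passes to a limit body, which need not be smooth, and identifies it as the ball through an inequality from \cite{IM}. A regularity argument and a corollary of Theorem \ref{thm-local} finish the proof.

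We apply the Ivaki-Milman inequality to $h/\max h$ instead. Convexity alone controls the resulting error term, so every solution is close to a ball, whatever its size. The equation at the maximum and minimum of $h$ then determines the size. Thus we need no a priori bound, no limit body and no appeal to Theorem \ref{thm-local}. We also prove the Ivaki-Milman inequality, with their test functions, by a short computation in Cartesian coordinates.

The closest precedent for estimating shape before size is the work of Hu and Ivaki \cite{HI} on the case $j=n-1$, $p=0$. Our last step, which obtains regularity from uniqueness at $p=1$, is an idea from \cite[Section 5]{PS}. The auxiliary bounds of \cite[Theorem 5.1]{PS}, which also cover data far from $1$, are neither used nor reproved here. Our proofs rely only on the classical facts in the next section.

\section{Preliminaries}
Our reference for convex bodies is Schneider \cite{Sch}. All integrals are taken over $\Sn$ with respect to the uniform probability measure. The symbols $\nabla,\Delta$ denote the spherical gradient and Laplacian, and $D$ denotes differentiation in $\R^n$.

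Extend $h\in C^2(\Sn)$ to a $1$-homogeneous function. At $x\in\Sn$ we have $Dh=\nabla h+hx$ and $(D^2h)x=0$, and the restriction of $D^2h$ to $x^\perp$ is $\cA h:=\nabla^2h+hI$. The function $h$ is a support function if and only if $\cA h\geq0$. In that case $Dh$ takes values in the body, so
\begin{equation}\label{eq-convex}
\Delta h\geq-(n-1)h,\qquad h^2+|\nabla h|^2=|Dh|^2\leq\big(\max_{\Sn} h\big)^2.
\end{equation}

Let $1\leq j\leq n-1$. For a symmetric $n\times n$ matrix $A$, let $P_j(A)$ be the $j$-th elementary symmetric function of its eigenvalues, divided by $\binom{n-1}{j}$. Then $s_j(h)=P_j(D^2h)$. The linearization of $s_j$ at $h$ acts on $1$-homogeneous functions by
$$\cL_jf=\operatorname{tr}(Q_jD^2f),\qquad Q_j:=(DP_j)(D^2h).$$
Euler's identity gives $\cL_jh=js_j(h)$. In an orthonormal eigenbasis of $D^2h$ the matrix $Q_j$ is diagonal, and its entries are non-negative if $h$ is convex. So $(D^2h)Q_j\geq0$ for convex $h$. For smooth $h$, the restriction of $Q_j$ to the tangent spaces of $\Sn$ is divergence free \cite[Lemma 18.30]{ACGL}. Hence
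\begin{equation}\label{eq-parts}
\int w\,\cL_jw=\int\Big(w^2\operatorname{tr}(Q_j|_{x^\perp})-\langle Q_j\nabla w,\nabla w\rangle\Big),
\end{equation}
and by approximation this holds for all $h,w\in C^2(\Sn)$. At $h\equiv1$,
\begin{equation}\label{eq-ball}
s_j(h)=1,\qquad Q_j|_{x^\perp}=\frac{j}{n-1}I,\qquad \cL_j=\frac{j}{n-1}\Delta+j.
\end{equation}

Set $W_{j+1}(h):=\int hs_j(h)$, so that $W_{j+1}(h_K)=V_{j+1}(K)/V_{j+1}(B_2^n)$. Along a smooth curve $h=h_t$ in $C^2(\Sn)$, the symmetry of mixed volumes gives
\begin{equation}\label{eq-var}
\frac{d}{dt}W_{j+1}(h)=(j+1)\int\dot h\,s_j(h),\qquad
\frac{d^2}{dt^2}W_{j+1}(h)=(j+1)\int\big(\ddot h\,s_j(h)+\dot h\,\cL_j\dot h\big).
\end{equation}

We use two classical theorems on convex bodies. The \emph{Brunn-Minkowski inequality for intrinsic volumes} says that $V_{j+1}^{1/(j+1)}$ is concave with respect to Minkowski addition \cite[Section 7.4]{Sch}. The \emph{Aleksandrov-Fenchel-Jessen theorem} says that the $j$-th area measure determines a convex body up to translation \cite[Section 8.1]{Sch}. In particular, $s_j$ is injective on positive even $C^2$ support functions.

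Finally, the two smallest eigenvalues of $-\Delta$ on even functions are $0$ and $2n$. This gives the Poincar\'e inequality
\begin{equation}\label{eq-poincare}
2n\int\Big(w-\int w\Big)^2\leq\int|\nabla w|^2\qquad\text{for even }w\in C^1(\Sn).
\end{equation}
By Schauder theory it also shows that $\Delta+c:C_e^{2,\alpha}\to C_e^\alpha$ is an isomorphism for $0<c<2n$. The subscript $e$ indicates even functions on $\Sn$.

\section{A pair of boxes}
\begin{proof}[Proof of Theorem \ref{thm-counter}]
For $t>0$, write $B(a,b):=[-a,a]\times[-b,b]\times[-t,t]^{n-2}$. Take the congruent boxes $K=B(1,2)$ and $L=B(2,1)$. The constraints in the coordinate directions give
$$(1-\lambda)\cdot K+_p\lambda\cdot L\subseteq B(a,b),\qquad a:=M_\lambda(1,2),\quad b:=M_\lambda(2,1).$$
Since $p<1$, we have $a+b<(1+\lambda)+(2-\lambda)=3$. The $j$-th intrinsic volume of a box is the $j$-th elementary symmetric function of its side lengths, so
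$$V_j(B(a,b))-V_j(K)=2^jt^{j-2}\left[\binom{n-2}{j-1}(a+b-3)\,t+\binom{n-2}{j-2}(ab-2)\right].$$
As $j\leq n-1$, this is negative for large $t$. The theorem follows because $V_j$ is monotone and $V_j(K)=V_j(L)$.
\end{proof}

\section{The inequality near the ball}
\begin{proof}[Proof of Theorem \ref{thm-local}]
Below, $\delta$ is small and the constants $C$ depend only on $n,p$. Put
$$a:=W_j(h_K)^{1/j},\quad b:=W_j(h_L)^{1/j},\quad h_t:=M_t(h_K/a,h_L/b),\quad\phi(t):=W_j(h_t).$$
For $t\in[0,1]$ we have $\|h_t-1\|_{C^2}\leq C\delta$, so $h_t$ is a support function. Also $\phi(0)=\phi(1)=1$, and
$$M_\lambda(h_K,h_L)=M_\lambda(a,b)\,h_\mu,\qquad\mu:=\frac{\lambda b^p}{(1-\lambda)a^p+\lambda b^p}\in(0,1).$$
Thus \eqref{eq-BM} says that $\phi(\mu)\geq1$. If $K$ and $L$ are dilates, then $\phi\equiv1$. It remains to show that $\phi(\mu)\leq1$ forces $h_0=h_1$.

If $\phi(\mu)\leq1$, then $\phi$ attains its minimum over $[0,1]$ at an interior point $t$. Write $h=h_t$ and $w=\dot h_t$ there. Since $h_t^p$ (or $\log h_t$, if $p=0$) is affine in $t$, we have $\ddot h_t=(1-p)w^2/h$.

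By \eqref{eq-var}, the condition $\phi'(t)=0$ reads $\int ws_{j-1}(h)=0$. Hence $|\int w|\leq C\delta\int|w|$, and \eqref{eq-poincare} gives
$$\int|\nabla w|^2\geq(2n-C\delta)\int w^2.$$
The coefficients $s_{j-1}(h)$ and $Q_{j-1}$ are within $C\delta$ of their values at the ball. So \eqref{eq-parts}, \eqref{eq-ball} and \eqref{eq-var} yield
\begin{align*}
0\leq\frac{\phi''(t)}{j}&=\int\Big((1-p)\frac{s_{j-1}(h)}{h}w^2+w\,\cL_{j-1}w\Big)\\
&\leq(j-p+C\delta)\int w^2-\Big(\frac{j-1}{n-1}-C\delta\Big)\int|\nabla w|^2\\
&\leq\Big(\frac{2n-j-nj}{n-1}-p+C\delta\Big)\int w^2.
\end{align*}
The last coefficient is negative for small $\delta$. Therefore $w\equiv0$. The affine function $h_t^p$ (or $\log h_t$) then has slope zero, so $h_0=h_1$.
\end{proof}

\section{Uniqueness for nearly constant data}
In this section we prove Theorem \ref{thm-unique}. Its hypotheses imply $p+j-1>0$. We begin with an inequality that is implicit in the proof of \cite[Theorem 1.6]{IM}.

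\begin{lemma}\label{lem-key}
Every positive even support function $h\in C^2(\Sn)$ satisfies
$$\int hs_j(h)\big(h\Delta h+(2-j)|\nabla h|^2\big)\geq0.$$
\end{lemma}
\begin{proof}
The integral is continuous in the $C^2$ norm. Adding a small constant and smoothing, we may assume that $h=h_K$ is smooth and $\cA h>0$.

Let $f$ be smooth and odd. For small $|t|$, the functions $h\pm tf$ are the support functions of a body $K_t$ and of $-K_t$. Since $K=\frac12K_t+\frac12(-K_t)$, the Brunn-Minkowski inequality shows that $V_{j+1}(K_t)$ is largest at $t=0$. By \eqref{eq-var},
\begin{equation}\label{eq-odd}
\int f\,\cL_jf\leq0.
\end{equation}

We apply this to the odd $1$-homogeneous functions $f_i:=h\,\partial_ih$, $i=1,\dots,n$. Regard $s:=P_j(D^2h)$ as a $(-j)$-homogeneous function on $\R^n\setminus\{0\}$. By the chain rule, $\operatorname{tr}(Q_jD^2\partial_ih)=\partial_is$. The product rule then gives
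$$\cL_jf_i=h\,\partial_is+js\,\partial_ih+2\langle Q_jDh,D\partial_ih\rangle.$$
Multiply by $f_i$ and sum over $i$:
$$\sum_if_i\,\cL_jf_i=h^2\langle Dh,Ds\rangle+jhs|Dh|^2+2h\langle(D^2h)Q_jDh,Dh\rangle.$$
The last term is non-negative. On the sphere, $Dh=\nabla h+hx$ and $Ds=\nabla s-jsx$, so the first two terms add up to $h^2\langle\nabla h,\nabla s\rangle+jhs|\nabla h|^2$. From \eqref{eq-odd} and an integration by parts,
\[0\geq\int\big(h^2\langle\nabla h,\nabla s\rangle+jhs|\nabla h|^2\big)=-\int hs\big(h\Delta h+(2-j)|\nabla h|^2\big).\qedhere\]
\end{proof}

The next estimate replaces both the a priori bound and the compactness argument.

\begin{proposition}\label{prop-stab}
Let $\alpha,j,p$ be as in Theorem \ref{thm-unique}. There are $\varepsilon_0,C>0$, depending only on $n,p$, such that if $\varepsilon:=\|g-1\|_{L^\infty}\leq\varepsilon_0$, then every even classical solution $h$ of \eqref{eq-CM} satisfies
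$$\|h-1\|_{C^\alpha}\leq C\varepsilon^{\frac{1-\alpha}{n+1}}.$$
\end{proposition}
\begin{proof}
Put $r:=\min h>0$, $R:=\max h$, $u:=h/R$ and
$$\Phi:=u^p\big(u\Delta u+(2-j)|\nabla u|^2\big).$$
We have
$$\int g\Phi\geq0,\qquad\int\Phi=-(p+j-1)\int u^p|\nabla u|^2\leq0,\qquad\Phi\geq-(n-1)u^p|Du|^2.$$
The first relation is Lemma \ref{lem-key}, because $hs_j(h)=gh^p$. The second is an integration by parts. The third follows from \eqref{eq-convex} and $j-2\leq n-1$. Since $\int\Phi\leq0$, the integral of $|\Phi|$ is at most twice that of the negative part of $\Phi$. Therefore
\begin{equation}\label{eq-main}
(p+j-1)\int u^p|\nabla u|^2\leq\int(g-1)\Phi\leq\varepsilon\int|\Phi|\leq2(n-1)\,\varepsilon\int u^p|Du|^2.
\end{equation}
As $u\leq1$, $|Du|\leq1$ and $p\geq0$, it follows that
\begin{equation}\label{eq-energy}
\int u^p|\nabla u|^2\leq C\varepsilon.
\end{equation}

This determines the shape of the body. Let $\omega:=\max|u^2-\int u^2|\leq1$. Since $|\nabla(u^2)|\leq u^2+|\nabla u|^2\leq1$, we have $|u^2-\int u^2|\geq\omega/2$ on a cap of geodesic radius $\omega/2$. By \eqref{eq-poincare}, the inequality $u^2\leq u^p$ and \eqref{eq-energy},
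$$\omega^{n+1}\leq C\int\Big(u^2-\int u^2\Big)^2\leq C\int u^2|\nabla u|^2\leq C\varepsilon.$$
Hence
\begin{equation}\label{eq-ratio}
1-r/R\leq1-(r/R)^2\leq2\omega\leq C\varepsilon^{1/(n+1)}.
\end{equation}

It remains to find the size. At a maximum of $h$ we have $0\leq\cA h\leq RI$, and at a minimum we have $\cA h\geq rI$. So \eqref{eq-CM} gives
$$R^{j+1-p}\geq1-\varepsilon,\qquad r^{j+1-p}\leq1+\varepsilon.$$
Together with \eqref{eq-ratio}, this places both $r$ and $R$ within $C\varepsilon^{1/(n+1)}$ of $1$, if $\varepsilon_0$ is small. Finally, $h$ is $R$-Lipschitz, so for $x,y\in\Sn$,
\[|h(x)-h(y)|\leq(R-r)^{1-\alpha}(R|x-y|)^\alpha\leq C\varepsilon^{\frac{1-\alpha}{n+1}}|x-y|^\alpha.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
For $q\in\{p,1\}$, the map $F_q(h):=h^{1-q}s_j(h)$ is smooth from a neighbourhood of $1$ in $C_e^{2,\alpha}$ to $C_e^\alpha$, and $F_q(1)=1$. By \eqref{eq-ball}, its derivative at $1$ is
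$$\frac{j}{n-1}(\Delta+c_q),\qquad c_q:=\frac{(n-1)(j+1-q)}{j}.$$
Since $1-j<q\leq1$, we have $0<c_q<2n$, so this derivative is an isomorphism. By the inverse function theorem, there is a neighbourhood $U$ of $1$ in $C_e^{2,\alpha}$ such that $F_p$ is injective on $U$, and both $F_p(U)$ and $F_1(U)$ are neighbourhoods of $1$ in $C^\alpha_e$. We take $U$ so small that it consists of positive support functions.

For small $\delta$ we have $g\in F_p(U)$, so \eqref{eq-CM} has exactly one solution in $U$. Now let $h$ be any even classical solution. By Proposition \ref{prop-stab}, the function $s_j(h)=gh^{p-1}$ tends to $1$ in $C^\alpha$ as $\delta\to0$, uniformly in $g$ and $h$. It therefore lies in $F_1(U)$ when $\delta$ is small. That is, $s_j(h)=s_j(\widetilde h)$ for some $\widetilde h\in U$. The Aleksandrov-Fenchel-Jessen theorem gives $h=\widetilde h$. So every even classical solution lies in $U$, and the theorem follows.
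\end{proof}

We end with an extension to negative exponents.

\begin{remark}
Proposition \ref{prop-stab} and Theorem \ref{thm-unique} also hold for $1-j<p<0$. The assumption $p\geq0$ was used only to pass from \eqref{eq-main} to \eqref{eq-energy}. For any $p>1-j$ and small $\varepsilon$, we can absorb the gradient term on the right of \eqref{eq-main} and obtain
$$\int u^p|\nabla u|^2\leq C\varepsilon\int u^{p+2}.$$
This gives \eqref{eq-energy} when $p\geq-2$. For $p<-2$, put $v:=u^{(p+2)/2}$. Since $u$ is $1$-Lipschitz with maximum $1$, we have $u\geq1/2$, and so $v\leq C$, on a cap of radius $1/2$. Averaging over this cap gives $\int v\leq C+C\|v-\int v\|_{L^2}$. By \eqref{eq-poincare},
$$\int v^2\leq C+C\int|\nabla v|^2\leq C+C\varepsilon\int v^2.$$
Thus $\int u^{p+2}=\int v^2\leq C$ for small $\varepsilon$, and \eqref{eq-energy} follows again.
\end{remark}

\end{document}
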